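# Regular Languages and Graph Walks with Constant Delay and Constant Auxiliary Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** A language is *orderable* if its words can be listed so that each is obtained from the previous one by a bounded number of push and pop operations at its two ends. We show that, for regular languages, the mere existence of such a list implies an algorithm. Every orderable regular language is enumerated with constant delay by a *deque machine*, whose only memory is the current word and a finite control. The same holds when words must come by increasing length, and we give a decidable characterization of the regular languages for which this is possible. Such machines were previously known for the set of all binary words.

For the walks of a directed graph, we obtain optimal delays with the graph as input. Whenever the walks are orderable, they can be enumerated after linear preprocessing with a delay independent of the graph, using a constant number of registers besides the current walk. They can also be enumerated by increasing length with a delay linear in the *peripherality* of the graph, which matches the known lower bound for cyclic graphs. This answers questions of Amarilli, David, Francis, Marsault, Monet and Strozecki.

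## 1 Introduction

An enumeration algorithm lists a set of objects without repetition. It is judged by its *delay* between consecutive outputs and by its memory. When the objects are arbitrarily long, constant delay requires the approach of combinatorial Gray codes [Müt23]: one object is kept in memory and edited in place. The best one can then hope for is to spend constant time per object and to store almost nothing besides that object.

We consider words edited by *push* and *pop* operations at either end. These operations are natural for the walks of a graph, whose enumeration is a basic task in graph databases. Amarilli and Monet [AM23] characterized the regular languages that can be ordered with boundedly many operations between consecutive words. Their enumeration algorithm uses an auxiliary structure that grows without bound. Amarilli, David, Francis, Marsault, Monet and Strozecki [ADF+26b] showed that a finite control suffices to enumerate $\{0,1\}^\ell$ with constant delay, in a model they call *deque machines*. They asked whether this extends to regular languages and to walks.

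The same authors then characterized the graphs whose walks are orderable, as the *inner-connected* graphs [ADF+26a]. They also bounded the number of operations needed, with and without the requirement that lengths increase. These results concern the existence of orderings. They leave open the design of algorithms with small delay and memory, in particular deque machines.

**Contributions.** Our first result is that, for regular languages, restricting the memory to the current word and a finite control costs no generality.

**Theorem 1.1.** *Let $L$ be a regular language.*

- *a. $L$ is orderable if and only if a deque machine enumerates $L$ with constant delay.*
- *b. $L$ is orderable by increasing length if and only if a deque machine enumerates $L$ by increasing length with constant delay.*
- *c. Given an automaton for $L$, both properties are decidable, and the machines can be computed.*
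- *d. $L$ can be partitioned into finitely many languages, each enumerated by a constant-delay deque machine. The least number of parts is the same as for partitions into orderable languages.*

The deque holds only letters of the alphabet of $L$, with no annotation by automaton states. A regular language is orderable for push-pop operations exactly when it is orderable for the Levenshtein distance [AM23, Result 1], so item a also covers the latter. The theorem applies to regular path queries as well: the walks of a labeled multigraph that have prescribed endpoints and match a regular expression form a regular language over the set of edges.

The delay in Theorem 1.1 depends on $L$, and our bound on it is large. Our second result gives optimal delays for the set of all walks of a graph. Here the graph $G=(V,E)$ is the input, and $|G|=|V|+|E|$. A preprocessing phase builds tables that are afterwards read-only. The algorithm then accesses the current walk only through its two ends, and has *registers* of $O(\log|G|)$ bits, however long the walk becomes. The parameters $\mathsf{Peri}$ and $\mathsf{EvPeri}$ of [ADF+26a] are recalled in Section 5.1.

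**Theorem 1.2.** *Let $G$ be an inner-connected graph, $k=\max(1,\mathsf{Peri}(G))$ and $k'=\max(1,\mathsf{EvPeri}(G))$.*

- *a. After $O(|G|)$ preprocessing, the walks of $G$ can be enumerated with delay $O(1)$ and $O(1)$ registers.*
- *b. After polynomial preprocessing, the walks of $G$ can be enumerated by increasing length with delay $O(k)$ and $O(k)$ registers. From some length on, the delay is $O(k')$.*

*The implied constants are absolute. For each fixed $G$, both algorithms are deque machines.*

Inner-connectedness is necessary [ADF+26a, Section 3]. Moreover, for cyclic graphs with at least two edges, every ordering by increasing length needs at least $k$ operations at some step, and at least $k'$ operations infinitely often [ADF+26a, Theorem 1.1]. So for these graphs both delays in item b are optimal up to a constant factor.

**Related work.** The closest work is [ADF+26b]. Its machines traverse a tree of padded binary words, and it identifies the detection of the end of the traversal as the main difficulty. We use similar trees, and our termination test is in the spirit of that paper. Two further difficulties arise for general languages. Popping a letter may destroy the machine's knowledge of the automaton state. Also, there are now several trees, and the words used to travel between them must not be output again.

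Our *bridges* refine the *interchangeability* relation of [AM23] by keeping track of lengths. We use three classical tools: the even-odd trick [Sek60, Kar68], the backward traversal of a deterministic computation [Sip80, LMT00], and cycle joining [Fre82]. Adamson, Gawrychowski and Manea [AGM24] enumerate the walks of a given length with constant delay after linear preprocessing. They output succinct descriptions of walks, and their working memory grows with the length. Our edges $\sigma(x)$ in Section 5 play the role of their default edges.

**Outline.** Section 2 defines deque machines and the traversals that we use. Section 3 treats *saturated* languages, and Section 4 reduces the general case to them, proving Theorem 1.1. Section 5 proves Theorem 1.2. We conclude in Section 6.

## 2 Preliminaries

We first define orderings and machines. We then describe a variant of depth-first search that does not need to recognize the root.

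### 2.1 Orderings and Deque Machines

Fix a finite alphabet $\Sigma$. A *push* adds a letter at either end of a word, and a *pop* removes its first or last letter. The *distance* between two words is the least number of such operations turning one into the other. An *ordering* of a language lists each of its words exactly once. It is *$d$-bounded* if consecutive words are at distance at most $d$. A language is *orderable* if it has a $d$-bounded ordering for some $d$. It is *orderable by increasing length* if, in addition, lengths never decrease along the ordering.

A *deque machine* has a finite set of states and a deque over $\Sigma$, initially empty. In one step it reads the first and last letters, or sees that the deque is empty. It then deterministically changes state and performs at most one push or pop. Whenever it is in an *output state*, it outputs the content of the deque. It *enumerates* $L$ if its outputs form an ordering of $L$. It has *delay* $D$ if it never runs for more than $D$ steps without outputting or halting. This is the model of [ADF+26b], except that the length of the deque may vary.

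A machine with delay $D$ produces a $D$-bounded ordering. We freely use three abilities of deque machines:

- to read and rewrite a prefix and a suffix of bounded length in bounded time;
- to maintain the length of the deque modulo a fixed integer;
- to output a fixed finite list of words.

The last one settles Theorem 1.1 for finite languages.

### 2.2 Contours

Let $f$ be a map from a finite set of *nodes* to itself that has exactly one cycle, called the *rim*. The *depth* of a node $\nu$ is the least $j$ such that $f^j(\nu)$ is on the rim. We call $f(\nu)$ the *parent* of $\nu$, and the elements of $f^{-1}(\nu)$ its *children*. A *leaf* is a node without children. We always order the children of each node so that **every rim node is the first child of its parent**.

Each node has two *events*, ${\downarrow}\nu$ and ${\uparrow}\nu$. We move between events by the following rules, while updating an integer *counter*.

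- From ${\downarrow}\nu$, go to ${\uparrow}\nu$ if $\nu$ is a leaf. Otherwise go to ${\downarrow}\nu'$, where $\nu'$ is the first child of $\nu$, and add $1$ to the counter.
- From ${\uparrow}\nu$, go to ${\downarrow}\nu'$ if $\nu$ has a next sibling $\nu'$. Otherwise go to ${\uparrow}f(\nu)$ and subtract $1$ from the counter.

**Lemma 2.1.** *The events other than the ${\downarrow}$ events of rim nodes form a single cycle, called the* contour. *Along it, the counter minus the depth decreases by $1$ on each move out of a rim node, and is unchanged by all other moves.*

*Proof.* Let $\nu$ be on the rim. From ${\uparrow}\nu$, the rules perform a depth-first search of the trees rooted at the later siblings of $\nu$, and then reach ${\uparrow}f(\nu)$. Every node off the rim lies in exactly one such tree. Inside these trees the counter varies like the depth. The move out of ${\uparrow}\nu$ either reaches depth $1$ without changing the counter, or stays at depth $0$ and decrements it. ∎

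We will *emit* nodes at some of their events.

**Lemma 2.2.** *Suppose that every leaf is emitted at one of its two events. Suppose also that any three consecutive ${\downarrow}$ events, and any three consecutive ${\uparrow}$ events, include an emission. Then any five consecutive events include an emission.*

*Proof.* A ${\downarrow}$ event is followed by an ${\uparrow}$ event only at a leaf. So a sequence without emissions consists of at most two ${\uparrow}$ events followed by at most two ${\downarrow}$ events. ∎

The same argument applies to the depth-first search of an ordinary rooted tree, if we emit nodes of even depth at ${\downarrow}$ and nodes of odd depth at ${\uparrow}$. This is the *even-odd traversal*. It needs one bit of memory, provided that we can recognize the root and compute parents, first children and next siblings.

## 3 Saturated Languages and Their Enumeration

In this section we enumerate the words of one length in a language that is insensitive to a fixed padding. For a nonempty word $e$, a language $U$ is *$e$-saturated* if $u\in U\iff ue\in U$ for every word $u$. We write $e^{[n]}$ for the prefix of length $n$ of $eee\cdots$.

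**Definition 3.1.** A *routine for a language $M$ from $v$ to $v'$* is a deque machine with the following behavior for all sufficiently large $n$. It is started on $v^{[n]}$ and is given $n$ modulo some fixed integer. It outputs exactly the words of length $n$ of $M$, once each, and halts on $v'^{[n]}$. Its delay is bounded independently of $n$. We also consider routines that are only run for $n$ in a given residue class.

**Proposition 3.2.** *If $U$ is regular and $e$-saturated, and $s$ is a word, then there is a routine for $Us$ from $e$ to $e$.*

The proof pushes arbitrary blocks on the left while removing padding on the right. On the left, the machine guesses the automaton state, and determinism lets it undo the guess. On the right, saturation makes it unnecessary to know the state.

*Proof.* Take a complete deterministic automaton for $U$, with initial state $q_0$ and set of final states $F$. Write $p\cdot u$ for the state reached from $p$ by reading $u$. Let $E_t$ be the relation consisting of the pairs $(p,p\cdot u)$ with $|u|=t$.

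**Claim 3.3.** *There is a positive multiple $P$ of $|e|$ such that, with $\Gamma=\Sigma^P$ and $c=e^{P/|e|}$:*

- *a. $E_{2P}=E_P$, and $p\cdot cc=p\cdot c$ for every state $p$.*
- *b. Every state $q$ with $q\cdot c=q$ is* thin *or* thick. *Thin means that the only words of $\Gamma^*$ fixing $q$ are the powers of $c$. Thick means that at least three elements of $\Gamma$ fix $q$.*

*Proof of the claim.* Every element of a finite monoid has an idempotent power, so some multiple $P_0$ of $|e|$ satisfies a. Let $c_0=e^{P_0/|e|}$. All multiples of $P_0$ also satisfy a, and the corresponding words $c$ act as $c_0$.

Consider the states fixed both by $c_0$ and by some word that has length divisible by $P_0$ but is not a power of $c_0$. Padding these words with copies of $c_0$, we find a multiple $P_1$ of $P_0$ such that each such state is fixed by two words of length $P_1$. It is then fixed by four words of length $P=2P_1$. The other states fixed by $c$ are thin. ◁

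We call the elements of $\Gamma$ *blocks*. Write $n-|s|=r+\ell P$ with $P\le r<2P$, and assume $\ell\ge2$. The machine knows $r$. Let $S=\{q_0\cdot x : |x|=r\}$. Since $E_{r+P}=E_r$, we have
$$S=\{p\cdot a : p\in S,\ a\in\Gamma\}.$$
Thus, for each $p\in S$, the set $\mathrm{In}(p)=\{(p',a)\in S\times\Gamma : p'\cdot a=p\}$ is nonempty.

Let $|x|=r$ and $u\in\Gamma^\ell$. The state $q=q_0\cdot xuc$ lies in $S$ and is fixed by $c$. By saturation, $xu\in U$ if and only if $q\in F$. It therefore suffices to treat one after the other the states $q\in S\cap F$ with $q\cdot c=q$. For each of them, we must output the words $xus$ with $q_0\cdot xuc=q$. Fix such a state $q$.

**The nodes.** A node is a pair $(p,u)\in S\times\Gamma^\ell$ with $p\cdot uc=q$. The machine keeps $p$ in its control and $u$ in the deque. To *emit* $(p,u)$, it outputs $xus$ for every $x$ of length $r$ with $q_0\cdot x=p$, and then restores $u$. This takes bounded time and produces at least one output. Emitting every node once outputs every required word exactly once.

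For a block $a$, define $f(p,au)=(p\cdot a,\,uc)$. This is a node, by Claim 3.3a. We have $f^{\ell}(p,u)=(p\cdot u,c^\ell)$ and $f^{\ell+1}(p,u)=(q,c^\ell)$. So the rim consists of the single node $(q,c^\ell)$, which we call the *root*.

A node whose last block is not $c$ is a leaf. The children of a node $(p,uc)$ are exactly the pairs $(p',au)$ with $(p',a)\in\mathrm{In}(p)$. Indeed, each such pair is a node, because $p'\cdot auc=p\cdot uc=p\cdot ucc=q$.

We order children by a fixed order on each set $\mathrm{In}(p)$, with $(q,c)$ first in $\mathrm{In}(q)$. If $q$ is thick, we pick a block $c'\neq c$ fixing $q$ and put $(q,c')$ second. Each move of the contour then takes bounded time, as it only involves the state and the first and last blocks.

The machine first emits the root. It then performs one round of the contour, with the counter initially $0$ and stored modulo $4$. If $q$ is thick, call a node *early* if its state and first block are $(q,c)$ or $(q,c')$. If $q$ is thin, no node is early. During the round:

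- the root is not emitted;
- every other early node is emitted at its ${\downarrow}$ event;
- every remaining node is emitted at ${\downarrow}$ if the counter is even, and at ${\uparrow}$ if it is odd.

**The round when $q$ is thin.** A node $(q,u)$ satisfies $q\cdot uc=q$, so $u=c^\ell$. Hence the root is recognized by its state. The round starts just after the ${\uparrow}$ event of the root and stops on reaching that event again. By Lemma 2.1, the two events of any other node see the same counter value, so that node is emitted exactly once.

**The round when $q$ is thick.** Now the root cannot be recognized from the ends of the deque. For $0\le i<\ell$, let $\lambda_i=(q,\,c^ic'c^{\ell-1-i})$. The node $\lambda_0$ is the second child of the root, and $\lambda_{i+1}$ is the first child of $\lambda_i$. The node $\lambda=\lambda_{\ell-1}$ is a leaf of depth $\ell$. The machine turns $c^\ell$ into $c^{\ell-1}c'$ and starts at ${\downarrow}\lambda$. The round ends with the events
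$${\uparrow}\text{root},\ {\downarrow}\lambda_0,\ \dots,\ {\downarrow}\lambda_{\ell-2},$$
after which the machine is back at ${\downarrow}\lambda$.

By Lemma 2.1, the counter equals the depth minus $\ell$ up to the event ${\uparrow}\text{root}$, and is one less than that afterwards. Every leaf has depth $\ell$ or $\ell+1$, since its last block survives $\ell-1$ applications of $f$. So the counter is $0$ or $1$ at every leaf during the round, and it is $-1$ on the return to ${\downarrow}\lambda$. The machine therefore stops when it reaches a leaf with counter $-1$ modulo $4$.

All the $\lambda_i$ are early. Hence both events of a node that is not early come before ${\uparrow}\text{root}$, and they see the same counter value. So again each node is emitted exactly once.

**The delay.** We check the hypotheses of Lemma 2.2. Every leaf is emitted. Of two consecutive ${\downarrow}$ events, one has an even counter and is an emission. Among three consecutive ${\uparrow}$ events, the first two concern last children. These are not early, because $\mathrm{In}(q)$ has at least three elements when $q$ is thick. They are not the root either: it is early in the thick case, and it ends the round in the thin case. One of these two events has an odd counter and is an emission.

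Finally, the words $e^{[n]}$, $c^\ell$ and $c^{\ell-1}c'$ are converted into one another by bounded edits at the right end, and there are boundedly many states $q$ to treat. ∎

## 4 Bridges and Orderability of Regular Languages

We now prove Theorem 1.1. Fix an infinite regular language $L$ and a complete deterministic automaton for it, with set of states $Q$. We split $L$ into saturated pieces, and define finite graphs that record how one can travel between them. We then show that connectedness conditions on these graphs are necessary for orderability and sufficient to build a machine.

### 4.1 Periods and Bridges

For a word $y$, let $Ly^{-1}=\{u : uy\in L\}$. As $L$ is regular, there is a finite number $h$ of such quotients. Let $N$ be a common multiple of $1,\dots,\max(h,|Q|^2)$.

Call a word *repeating* if two of its suffixes, possibly the empty one or the word itself, have the same quotient. Let $Y$ be the set of repeating words that have no repeating proper suffix. Every word of length at least $h$ is repeating, so it has exactly one suffix in $Y$. The words of $Y$ have length at most $h$.

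By minimality, each $s\in Y$ can be written $s=ey$ with $e$ nonempty and $Ls^{-1}=Ly^{-1}$. Put $U_s=Ls^{-1}$ and $e_s=e^{N/|e|}$. For every word $u$,
$$ue\in U_s\iff ue\in Ly^{-1}\iff u\in U_s.$$
So $U_s$ is $e_s$-saturated. Up to finitely many words, $L$ is the disjoint union of the languages $U_s s$ for $s\in Y$.

A *period* is a word $v$ of length $N$ up to cyclic shift, written $[v]$. If $w\in L$ has the suffix $s\in Y$, we put $\mathrm{per}(w)=[e_s]$.

**Definition 4.1.** A *bridge* is a tuple $(x,v,z,s)$ with $|v|=N$, $s\in Y$ and $xv^*z\subseteq U_s$. It *joins* the periods $[v]$ and $[e_s]$, and its *residue* is $|xzs|\bmod N$.

The undirected graph $H_\rho$ has as edges, possibly loops, the pairs joined by a bridge of residue $\rho$. Its vertices are the endpoints of these edges. Indices are read modulo $N$. We let $H$ be the union of all the $H_\rho$.

**Lemma 4.2.**

- *a. If $(x,v,z,s)$ is a bridge of residue $\rho$, then for every large $n\equiv\rho\pmod N$ there is a word $w\in L$ of length $n$ with $\mathrm{per}(w)=[e_s]$.*
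- *b. Let $w,w'\in L$ be at distance at most $d$, with $|w|\ge d+|Q|^2+h$. Then some period is adjacent to $\mathrm{per}(w)$ in $H_{|w|}$ and to $\mathrm{per}(w')$ in $H_{|w'|}$.*

*Proof.* For a, take $w=xv^izs$ for the appropriate $i$.

For b, the letters of $w$ that are never popped form a common factor $g$ of length at least $|Q|^2+h$. Write $w=y_1gy_2$ and $w'=y_1'gy_2'$. Run the automaton on $g$ simultaneously from the states reached by $y_1$ and by $y_1'$. Some pair of states repeats within $|Q|^2$ letters. So $g=g_1tg_2$, where $1\le|t|\le|Q|^2$, $|g_2|\ge h$, and $t$ labels a cycle in both runs.

Let $v=t^{N/|t|}$. The suffix $s\in Y$ of $w$ lies within $g_2y_2$, so we can write $w=y_1g_1zs$. Then $(y_1g_1,v,z,s)$ is a bridge of residue $|w|$ that joins $[v]$ and $\mathrm{per}(w)$. The same argument applies to $w'$ with the same $v$. ∎

Taking $w=w'$ shows that $\mathrm{per}(w)$ is a vertex of $H_{|w|}$ for all long $w\in L$. Let $\rho_1<\dots<\rho_p$ be the residues in $\{0,\dots,N-1\}$ for which $H_\rho$ is nonempty. By the lemma, $L$ has a word of a large length $n$ exactly when $n$ is congruent to some $\rho_i$. Orderability by increasing length will be characterized by the following condition:

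$(\ast)$ For every $i$, the graph $H_{\rho_i}$ is connected and shares a vertex with $H_{\rho_{i+1}}$, where $\rho_{p+1}=\rho_1$.

### 4.2 Necessary Conditions

**Proposition 4.3.**

- *a. Every partition of $L$ into orderable languages has at least as many parts as $H$ has connected components.*
- *b. If $L$ is orderable by increasing length, then $(\ast)$ holds.*

*Proof.* In a bounded ordering of an infinite subset of $L$, all words from some point on are long enough for Lemma 4.2b. Their periods then lie in one component of $H$. By Lemma 4.2a, each component contains the period of infinitely many words. This proves a.

For b, take a bounded ordering by increasing length and a large $n\equiv\rho_i$. The words of length $n$ are consecutive, so by Lemma 4.2b their periods lie in one component of $H_{\rho_i}$. By Lemma 4.2a, every edge of $H_{\rho_i}$ has an endpoint among these periods. Hence $H_{\rho_i}$ is connected. The last word of length $n$ is followed by a word whose length is congruent to $\rho_{i+1}$. Applying Lemma 4.2b to these two words gives a shared vertex. ∎

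### 4.3 Sufficient Conditions

For a component $C$ of $H$, let $L_C$ be the set of words $w\in L$ with $|w|\ge h$ and $\mathrm{per}(w)\in C$. These languages partition $L$ up to finitely many words.

**Proposition 4.4.**

- *a. For every component $C$ of $H$, a deque machine enumerates $L_C$ with constant delay.*
- *b. If $(\ast)$ holds, a deque machine enumerates $L$ by increasing length with constant delay.*

The machine will cross bridges to pass from one period to another, and must output words while doing so. We reserve words for each crossing in such a way that the remaining words still form saturated languages.

*Proof.* Choose a closed walk in $C$ that visits every vertex and uses no loop. Give each of its steps a bridge joining the two endpoints. We call this the *schedule*. For b, the graph $H$ is connected and we take $C=H$. Condition $(\ast)$ then lets us choose the schedule as a concatenation $W_1\cdots W_p$, where $W_i$ visits every vertex of $H_{\rho_i}$ and uses only bridges of residue $\rho_i$. Number the steps $0,\dots,J-1$. There may be none.

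**Reserving words.** Consider step $j$, with bridge $(x,v,z,s)$, and let $e=e_s$. Since the step is not a loop, $[v]\ne[e]$.

We may assume that $|z|>N$ and that $z$ does not end with $e$. To see this, write $v^2z=z'e^a$ with $a$ maximal. If $|z'|\le N$, then $v$ is a factor of $e^a$, so $[v]=[e]$, a contradiction. By saturation, $(x,v,z',s)$ is a bridge, and it has the same residue. We use it instead.

Define
$$B_j=\bigl\{\,xv^ize^{i'} \ :\ i,i'\ge0,\ \ \lfloor |xv^iz|/N\rfloor\equiv j \pmod J\,\bigr\}.$$
The last condition restricts $i$ to one residue class modulo $J$. The language $B_j$ is regular and contained in $U_s$. It is $e$-saturated, because $xv^iz$ does not end with $e$.

Removing all trailing copies of $e$ from a word of $B_j$ gives $xv^iz$, whose length determines $j$. Hence steps with the same suffix $s$ have disjoint sets $B_j$. Let $U_s'$ be $U_s$ minus all these sets. It is again regular and $e_s$-saturated.

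Write $s_j$ for the suffix in the bridge of step $j$. Up to finitely many words, $L_C$ is the disjoint union of the languages $B_js_j$ and of the languages $U_s's$ with $[e_s]\in C$. Proposition 3.2 gives a routine for each $U'_ss$ from $e_s$ to $e_s$. All words of $B_js_j$ have length congruent to the residue of step $j$, and they are handled by the next claim.

**Claim 4.5.** *With the notation above, for $n\equiv|xzs|\pmod N$, there is a routine for $B_js$ from $e$ to $v$, and one from $v$ to $e$.*

*Proof of the claim.* Write $n=|xzs|+\ell N$. The deque holds $v^ize^{\ell-i}$, and the control holds $i\bmod J$. The word for $i=0$ is converted to and from $e^{[n]}$ by bounded edits. The same is true of the word for $i=\ell$ and $v^{[n]}$, and $\ell\bmod J$ is known from $n\bmod JN$.

The machine lets $i$ run from $0$ to $\ell$, or from $\ell$ to $0$, by popping $N$ letters at one end and pushing $N$ letters at the other. It outputs $xv^ize^{\ell-i}s$ whenever $i$ is in the prescribed residue class, that is, once every $J$ values.

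It remains to detect the last value of $i$. The deque ends with $e$ exactly when $i<\ell$. For the other direction, let $b$ be the largest integer such that $v^b$ is a prefix of $zeee\cdots$. It exists because $[v]\ne[e]$. For $\ell>b$, the deque begins with $v^{b+1}$ exactly when $i>0$. ◁

**The machine.** It first outputs, by increasing length, the finitely many words of length less than $t_0N$, for a large constant $t_0$. It then runs *stages* $t=t_0,t_0+1,\dots$. Stage $t$ follows the schedule once and outputs the words whose length is $tN+\rho$ for some $0\le\rho<N$:

- For each step $j$, of residue $\rho$, it runs the routine of Claim 4.5 in the direction of that step, at length $tN+\rho$.
- For each pair $(s,\rho)$ such that $[e_s]$ is a vertex of both $C$ and $H_\rho$, it runs the routine for $U'_ss$ at length $tN+\rho$. It does so at one fixed visit of the schedule to $[e_s]$. For b, if $\rho=\rho_i$, this visit is chosen in $W_i$.

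By Lemma 4.2b, the other pairs $(s,\rho)$ contribute no long word to $L_C$.

Between two routines, including across stages, the machine must turn some $v^{[n]}$ into $v'^{[n']}$. Here $[v]=[v']$, and $n'-n$ is a known integer of absolute value less than $2N$. It pops fewer than $N$ letters on the left and adjusts the right end, which takes bounded time.

Every word is output exactly once. A stage runs boundedly many routines and has at least one output by Lemma 4.2a, so the delay is bounded. In case b, lengths never decrease. ∎

*Proof of Theorem 1.1.* A constant-delay machine yields a bounded ordering. Items a, b and d thus follow from Propositions 4.3 and 4.4, after adding the words shorter than $h$ to one of the parts. In particular, $L$ is orderable exactly when $H$ is connected, and orderable by increasing length exactly when $(\ast)$ holds.

For c, the set $Y$ and the integer $N$ are computable. Whether $(x,v,z,s)$ is a bridge of residue $\rho$ depends on $x$ and $z$ only through their actions on $Q$ and their lengths modulo $N$. These range over a computable finite set. So the graphs $H_\rho$ are computable, together with a bridge for each edge. All constructions and length thresholds above are effective. ∎

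## 5 Inner Walks and Optimal Delay on Graphs

We now prove Theorem 1.2. We first recall the terminology of [ADF+26a]. The main step is to enumerate the *inner* walks of one length with a delay independent of the graph. All other walks are then attached to these.

### 5.1 Edge Kinds and Peripherality

Let $G=(V,E)$ with $E\subseteq V\times V$, where self-loops are allowed. A *walk* is a word over $E$ in which the target of each edge is the source of the next. We write $\mathrm{src}$ and $\mathrm{tgt}$ for the endpoints of an edge or nonempty walk.

A vertex is *left-extensible* if it is reachable from a cycle, *right-extensible* if it can reach a cycle, and *inner* if it is both. Each edge has one of four *kinds*:

| | target right-extensible | target not right-extensible |
|---|---|---|
| source left-extensible | $\mathsf I$ (inner) | $\mathsf R$ |
| source not left-extensible | $\mathsf L$ | $\mathsf F$ |

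Every inner vertex has an incoming and an outgoing inner edge. The graph is *inner-connected* if its inner vertices and edges form a weakly connected graph, possibly empty. A walk is *inner* if all its edges are inner.

In a walk $w$, the edges of kind $\mathsf L$ or $\mathsf F$ form a prefix, whose length we call $\alpha(w)$. The edges of kind $\mathsf F$ or $\mathsf R$ form a suffix, whose length we call $\beta(w)$. The *peripherality* of $w$ is $\min(\alpha(w),\beta(w))$. The parameter $\mathsf{Peri}(G)$ is its maximum over all walks. The parameter $\mathsf{EvPeri}(G)$ is its maximum over the walks that meet a cycle, or $0$ if $G$ is acyclic. These formulas agree with the definitions of [ADF+26a, Section 4]. Both parameters are less than $|V|$ and computable in polynomial time [ADF+26a, Sections 4 and 6].

Call a strongly connected component that contains a cycle *thin* if its edges form a single simple cycle, and *thick* otherwise. In each such component $K$, fix a simple cycle $C_K$, of length at least $2$ if $K$ is thick. This is possible because a thick component has at least two vertices.

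For each right-extensible vertex $x$, choose an outgoing edge $\sigma(x)$ with right-extensible target. For each left-extensible vertex $x$, choose an incoming edge $\pi(x)$ with left-extensible source. We make these choices so that:

- on $C_K$, both $\sigma(x)$ and $\pi(x)$ are edges of $C_K$;
- elsewhere in $K$, the edge $\sigma(x)$ starts a shortest path to $C_K$.

We speak of $\sigma$-edges, $\pi$-edges, $\sigma$-walks and $\pi$-walks in the obvious sense. The only cycles made of $\sigma$-edges are the $C_K$. Following $\sigma$ from an inner vertex $x$ therefore leads to one of them, say $C_{K(x)}$, after some number $\mathrm{dist}(x)$ of steps. A *side edge* is an inner edge that is not a $\sigma$-edge.

### 5.2 Inner Walks of a Given Length

Assume that $G$ is cyclic and inner-connected, and fix a length $m\ge4$. For an inner vertex $x$, let $\Pi_x$ be the $\pi$-walk of length $m$ that ends in $x$. Fix a vertex $x_0$ on one of the cycles $C_K$.

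**Proposition 5.1.** *After $O(|G|)$ preprocessing independent of $m$, the inner walks of length $m$ can be emitted once each with delay $O(1)$ and $O(1)$ registers. The deque holds $\Pi_{x_0}$ at the start and at the end. The algorithm only needs to know $\min(m,|V|+1)$ and $m\bmod2$.*

*Proof.* We distribute the walks among cyclic sequences of events, join these sequences into one, and show that the result can be followed locally.

**Contours.** The nodes are the inner walks of length $m$. For an edge $a$, let $f(au)=u\,\sigma(\mathrm{tgt}(u))$. For each $K$, the nodes $\nu$ with $K(\mathrm{tgt}(\nu))=K$ are closed under $f$. They have a single rim, made of the walks $\Pi_x$ with $x\in C_K$.

A node that ends with a side edge is a leaf. If $g$ is a $\sigma$-edge, the children of $ug$ are the walks $au$, where $a$ is an inner edge entering $\mathrm{src}(u)$. We order these edges with the $\pi$-edge first, so rim nodes are first children. Each $K$ thus has a contour, whose moves take time $O(1)$.

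For a side edge $g$, the nodes whose last side edge is $g$ form a subtree $T_g$. Its top node is $g$ followed by $m-1$ $\sigma$-edges. All its leaves have the same depth. Its first leaf $\Lambda_g$ is a $\pi$-walk of length $m-1$ followed by $g$. Every leaf belongs to some $T_g$.

**Colors and rings.** We give each node a color in $\{0,1\}$. In a contour, nodes of color $0$ are emitted at ${\downarrow}$, and nodes of color $1$ at ${\uparrow}$.

- If $K$ is thin, rim nodes have color $1$. The color of any other node is the parity of its depth.
- If $K$ is thick, fix a base vertex on $C_K$. The color of $\nu$ is the parity of the number of $\sigma$-steps from $\mathrm{tgt}(\nu)$ to the base.

In the thick case, applying $f$ changes the color except possibly when $\mathrm{tgt}(\nu)$ is the base. This cannot happen twice in a row, since $C_K$ has length at least $2$. So in both cases the hypotheses of Lemma 2.2 hold.

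The only nodes not emitted by the contours are the rim nodes of color $0$ of thick components. For each thick $K$ we therefore add a *ring*. This is a cyclic sequence with one event for each rim node, in the order given by $f$, which emits the nodes of color $0$.

We call contours and rings *circuits*. Together they emit each node exactly once. In each circuit, any five consecutive events include an emission.

**Joining the circuits.** The *home event* of an inner vertex $x$ is the ring event of $\Pi_x$ if $x$ lies on $C_K$ for a thick $K$. Otherwise it is ${\uparrow}\Pi_x$. Define an auxiliary graph whose vertices are the circuits. Each side edge $g$ links the contour containing $\Lambda_g$ to the circuit containing the home event of $\mathrm{src}(g)$. This graph does not depend on $m$.

**Claim 5.2.** *The auxiliary graph is connected.*

*Proof of the claim.* A thick component $K$ contains a side edge whose source is on $C_K$, as otherwise it would equal $C_K$. This edge links the ring of $K$ to the contour of $K$.

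Now let $(x,y)$ be an inner edge. If it is a $\sigma$-edge, then $K(x)=K(y)$. Otherwise it links the contour of $K(y)$ to the contour or the ring of $K(x)$. The claim follows from inner-connectedness. ◁

Fix a spanning tree of the auxiliary graph. For each side edge $g$ of this tree, mark two points between events. The point $a_g$ is just before ${\downarrow}\Lambda_g$, and the point $b_g$ is just after the home event of $\mathrm{src}(g)$. If several points follow the same home event, we place them in a fixed order.

On reaching $a_g$ or $b_g$ along its circuit, the algorithm *jumps* to the other point and continues from there. A jump exchanges $\Lambda_g$ and $\Pi_{\mathrm{src}(g)}$, which takes one pop and one push. Exchanging the continuations of two points on distinct cycles merges these cycles. As we do so along a tree, we obtain a single cycle through all events. The algorithm starts at the home event of $x_0$, and stops when it is about to execute that event again.

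A jump to $a_g$ is followed by the events ${\downarrow}\Lambda_g$ and ${\uparrow}\Lambda_g$, one of which is an emission. A jump from $a_g$ is preceded by the ${\downarrow}$ events of the $m-1\ge3$ proper ancestors of $\Lambda_g$ in $T_g$. There is no marked point between these events, and one of the last three is an emission. Hence at most two jumps, and $O(1)$ events, separate consecutive emissions.

**Following the cycle.** The algorithm records whether it is on a ring or on a contour, and the type of the current event. The last edge of the walk gives $K$. It remains to recognize the events ${\downarrow}\Lambda_g$, to recognize the home events, and to compute colors.

For an inner vertex $x$, consider the left-infinite $\pi$-walk that ends in $x$. Let $\eta(x)$ be its number of trailing $\sigma$-edges. If $x$ is on some $C_K$, then $\eta(x)=\infty$. Otherwise $\eta(x)<|V|$, and we let $g(x)$ be the side edge just before these trailing edges. If $\eta(x)<m$, then $\Pi_x$ lies on the path from $\Lambda_{g(x)}$ to the top of $T_{g(x)}$, at distance $\eta(x)$ from $\Lambda_{g(x)}$. If $\eta(x)\ge m$, then $\Pi_x$ belongs to no $T_g$.

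*The events ${\downarrow}\Lambda_g$.* We store the last edge $\gamma$ of the previous leaf of the contour. We also store the change $\theta$ of the counter since that leaf, modulo $|V|+1$. On reaching a leaf that ends with $g$, there are three cases.

- The leaf is not $\Lambda_g$. Then the previous leaf was in $T_g$ at the same depth, so $\gamma=g$ and $\theta=0$.
- The leaf is $\Lambda_g$ and the previous leaf was in another subtree. Then $\gamma\ne g$.
- The leaf is $\Lambda_g$ and the previous leaf was in $T_g$. Then the contour has gone once around the rim in between. By Lemma 2.1, $\theta\equiv-|C_K|\not\equiv0$.

So the leaf is $\Lambda_g$ exactly when $\gamma\ne g$ or $\theta\ne0$.

These registers are easily set when we enter a contour. After a jump to $a_g$, we know that we are at $\Lambda_g$. When we jump to a point at $\Pi_x$, or start there, we set $(\gamma,\theta)=(g(x),-\eta(x))$ if $\eta(x)<m$. Otherwise we give $\gamma$ a dummy value, which is correct because the next leaf is then the first leaf of its subtree.

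*Home events.* All ring events are home events. If $K$ is thin, a node of its contour is on the rim exactly when its first vertex is in $K$, because a walk that leaves $K$ cannot return to it. This recognizes the home events of the vertices of $C_K$.

For the vertices on no $C_K$, we maintain the number $\mu$ of edges of the current walk that are not $\pi$-edges. If $\mu$ exceeds $|V|$, we declare it unknown. We reset it to its true value, $0$ or $1$, at the start, after each jump, and at each event ${\downarrow}\Lambda_g$. An ${\uparrow}$ event at a node that ends in such a vertex is declared a home event when $\mu$ is known and equal to $0$.

This test has no false positives. It also misses no home event. If $m\le|V|$, then $\mu$ is always known. If $m>|V|$, then $\eta(x)<m$. From ${\downarrow}\Lambda_{g(x)}$ to ${\uparrow}\Pi_x$, the contour visits only descendants of $\Pi_x$, and these have $\mu\le\eta(x)<|V|$. Jumps during this interval reset $\mu$, so it is known at ${\uparrow}\Pi_x$.

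*Colors.* For thick $K$, the color is read from a table indexed by the last vertex. For thin $K$, we recognize the rim, so we can maintain the parity of the depth along the contour. It can be set after a jump, because $\Lambda_g$ has depth $m+\mathrm{dist}(\mathrm{tgt}(g))$, and $\Pi_x$ has depth $m+\mathrm{dist}(x)$ when $x$ is on no $C_K$.

All tables are computed in linear time, by a decomposition into strongly connected components followed by graph searches. ∎

### 5.3 The Remaining Walks

To prove Theorem 1.2, we attach a finite tree of walks to each inner walk. Whenever Proposition 5.1 emits an inner walk, we suspend it and perform the even-odd traversal of the attached tree. This traversal ends with the same deque content. Its root is recognized by the fact that its first and last edges are inner. To pass from length $m$ to length $m+1$, we push a $\pi$-edge on the left of $\Pi_{x_0}$.

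*Proof of Theorem 1.2a.* The walks without inner edges repeat no vertex. They form a finite tree rooted at the empty walk, where the parent is obtained by popping the last edge. We first output them by an even-odd traversal. This completes the enumeration if $G$ is acyclic.

Every other walk consists of edges of kind $\mathsf L$, then a nonempty inner walk, then edges of kind $\mathsf R$. If it is not inner, define its parent by popping its first edge if that edge is not inner, and its last edge otherwise. This gives a finite tree rooted at each nonempty inner walk.

The children of $w$ are the walks $aw$ with $a$ of kind $\mathsf L$. If the first edge of $w$ is inner, they also include the walks $wb$ with $b$ of kind $\mathsf R$. With adjacency lists sorted by kind, each move takes time $O(1)$.

We enumerate the inner walks of lengths $1$, $2$ and $3$ by nested loops, which have no dead ends. We then apply Proposition 5.1 for $m=4,5,\dots$, and traverse the tree attached to each inner walk. ∎

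*Proof of Theorem 1.2b.* For each $m\le\max(k,3)$, we list the walks of length $m$ in lexicographic order. For every vertex and remaining length, we precompute the list of outgoing edges that can be continued to that length. The delay is then $O(k)$. An acyclic graph has no walk longer than $k$, so assume now that $G$ is cyclic and $m>\max(k,3)$.

For a walk $w$ of length $m$ that is not inner, write $\alpha=\alpha(w)$ and $\beta=\beta(w)$. We have $\min(\alpha,\beta)\le k<m$. Define the parent of $w$ as follows.

1. If $1\le\alpha\le\beta$, replace the first $\alpha$ edges by the $\pi$-walk with the same length and target.
2. If $1\le\beta<\alpha$, replace the last $\beta$ edges by the $\sigma$-walk with the same length and source.
3. If $\beta=0<\alpha$, pop the first edge and push $\sigma(\mathrm{tgt}(w))$ on the right.
4. If $\alpha=0<\beta$, pop the last edge and push $\pi(\mathrm{src}(w))$ on the left.

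Rule 1 is well defined because the prefix is followed by an edge with left-extensible source, and it yields a walk with $\alpha=0$. Symmetrically, rule 2 yields a walk with $\beta=0$. Rule 3 preserves $\beta=0$, and iterating it yields an inner walk, since following $\sigma$ leads to a cycle. Rule 4 is symmetric. The walks of length $m$ thus form a forest whose roots are the inner walks.

The parent is computed from the first and last $k+1$ edges. The children of a walk $w$ are as follows.

- *By rule 1.* For each factorization $w=w_1v$ where $w_1$ is a $\pi$-walk of length $j\in\{1,\dots,k\}$, we get the walks $uv$ such that $u$ has length $j$, has only edges of kind $\mathsf L$ or $\mathsf F$, and has at least $j-\beta(v)$ edges of kind $\mathsf F$.
- *By rule 2.* For each factorization $w=vw_2$ where $w_2$ is a $\sigma$-walk of length $j\in\{1,\dots,k\}$, we get the walks $vu$ such that $u$ has length $j$, has only edges of kind $\mathsf F$ or $\mathsf R$, and has at least $j+1-\alpha(v)$ edges of kind $\mathsf F$.
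- *By rule 3.* If $w=ug$ for a $\sigma$-edge $g$, we get the walks $au$ with $a$ of kind $\mathsf L$.
- *By rule 4.* If $w=gu$ for a $\pi$-edge $g$, we get the walks $ub$ with $b$ of kind $\mathsf R$.

Each child arises once, since it determines the rule and the value of $j$.

For each vertex $x$ and all $i,j\le k+1$, consider the walks of length $j$ that end in $x$, use only edges of kind $\mathsf L$ or $\mathsf F$, and have at least $i$ edges of kind $\mathsf F$. We precompute the list of their possible last edges, and the symmetric lists for rule 2. This takes polynomial time by dynamic programming. With these lists, we find the first admissible $u$, or the successor of a given one, in time $O(j)$. We test in time $O(1)$ whether there is any.

Order the children by rule, then by $j$, then by these lists. To move in the forest, we pop $2k+1$ edges from each end into registers, or the whole walk if it is too short, and push back the modified ends. Each move takes time $O(k)$ and $O(k)$ registers. Together with Proposition 5.1, this enumerates the walks of length $m$ with delay $O(k)$.

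When $m\ge|V|$, every walk of length $m$ meets a cycle, so $\min(\alpha,\beta)\le k'$. We can then use $k'$ in place of $k$ throughout, and the delay becomes $O(k')$.

Finally, for a fixed graph, the tables and registers of either algorithm fit in a finite control. Both algorithms are then deque machines. ∎

## 6 Conclusion and Future Directions

For regular languages, every obstacle to constant-delay enumeration in constant auxiliary space is already an obstacle to the existence of a bounded ordering. This holds with or without the requirement of increasing length. For the walks of a graph, the bounds of [ADF+26a] on orderings are achieved by algorithms up to constant factors.

Several quantitative questions remain. Our proof of Theorem 1.1 uses idempotent powers and common multiples, and does not give a delay polynomial in the size of the automaton. Such a bound would be valuable for regular path queries. We have also not determined the complexity of deciding condition $(\ast)$, nor whether linear preprocessing and $O(1)$ registers suffice in Theorem 1.2b. Finally, our results do not address the computation of the exact optimal distance of an ordering, which is also asked in [ADF+26a].
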